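\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand\CC{\mathbf C}
\newcommand\NN{\mathbf N}
\newcommand\PP{\mathbf P}
\newcommand\QQ{\mathbf Q}
\newcommand\TT{\mathbf T}
\newcommand\ZZ{\mathbf Z}
\newcommand\OO{\mathcal O}
\newcommand\dbar{\bar\partial}
\newcommand\inv{^{-1}}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RR{RR}
\DeclareMathOperator\Td{Td}

\begin{document}

\title[Quantization and Reduction]{Unitary Quantization Cannot Commute with Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
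Barbieri, Watts and Ziegler \cite{BWZ} asked whether the Borel--Weil correspondence extends consistently to a `quantization' of Hamiltonian $G$-spaces by unitary $G$-modules that respects restriction and reduction. We show that it does not. A coadjoint orbit whose module has dimension $135$ admits a circle action, one of whose reduced spaces is a coadjoint orbit whose module has dimension $136$. Admitting only free reductions does not remove the contradiction. We then allow virtual modules, and prove that on compact spaces exactly one solution respects cutting and pasting: the Riemann--Roch character.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact connected Lie group. The theorem of Borel and Weil matches its integral coadjoint orbits with its irreducible unitary modules. Since \cite{KKS,Wei81,GS}, this matching has been viewed as part of a larger correspondence, or \emph{quantization}. That should attach a unitary $G$-module $Q(X)$ to every prequantized Hamiltonian $G$-space $X$, respect restriction to subgroups, and commute with reduction:
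\begin{equation}
	\label{QR}
	Q(X/\!\!/G)=Q(X)^G.
\end{equation}
The paper \cite[\S\S5.2--5.3]{BWZ} tabulates these requirements and names them as the motivation for its symplectic Frobenius reciprocity. It leaves open a) whether they can be met consistently, and b) whether some known method meets them.

Two methods come close. Holomorphic sections form true modules and satisfy \eqref{QR} \cite{GS}, but they involve a complex structure, which may fail to exist or to be unique. The Riemann--Roch character, i.e.~the equivariant index of the Dolbeault--Dirac operator, depends on $X$ alone and satisfies \eqref{QR} \cite{Mei96,Ver96,Mei98,MS}, but it is only a difference of modules. These defects do not exclude a third method. Neither do the no-go theorems of Groenewold--van Hove type \cite{Got,GM}: they concern operators attached to functions, or canonical identifications between Hilbert spaces, whereas here one asks only for isomorphism classes of modules.

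In Part I we answer a), and hence b), in the negative. Write $\PP^n(k)$ for projective space prequantized by $\OO(k)$. We find a circle action on the coadjoint orbit $\PP^2(8)\times\PP^2(1)$ which has $\PP^2(15)$ as a reduced space. So \eqref{QR} would put a Hilbert space of dimension $136$ inside one of dimension $135$ (Theorem \ref{extremal}). That reduction occurs at the maximum of the moment map. A second example uses only Marsden--Weinstein reductions by free actions (Theorem \ref{free}). Both examples are projective manifolds.

In Part II we allow virtual modules, and ask what the requirements then leave undetermined. We obtain two results, valid on all compact symplectic manifolds:

$\bullet$ Every virtual quantization obeys a Riemann--Roch formula, with some class $\tau_X$ in place of the Todd class (Theorem \ref{todd}). In particular, the dimension attached to $(X,k\omega)$ is a polynomial in $k$ for \emph{all} $k\geq1$, not merely for large $k$.

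$\bullet$ If the quantization is \emph{local}, i.e.~additive under cutting and pasting, then that dimension is the Riemann--Roch number (Theorem \ref{local}).

As an application, the Riemann--Roch character is the only local virtual quantization, and also the only one that agrees with it semiclassically (Theorem \ref{unique}). Thus the Guillemin--Sternberg principle, usually a theorem about the index, also characterizes it. Locality is our addition to the list of \cite{BWZ}, and it cannot be omitted. The variant of the problem with half-forms is not treated here; see \eqref{last}.

\section*{Notation, conventions, and background}

Groups are compact connected Lie groups, and $\TT$ is the circle. A \emph{prequantum manifold} is a closed connected manifold $X$ with a Hermitian line bundle $L$ and a unitary connection $\nabla$, whose curvature form $\omega=\frac{i}{2\pi}\nabla^2$ is symplectic. (The unit circle bundle of $L$ is what \cite{BWZ} calls $\tilde X$.) An isomorphism is a diffeomorphism, lifted to the line bundles so as to preserve metrics and connections. We write $X(k)$ for $X$ endowed with $L^k$, and
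\begin{equation}
	\RR(X)=\int_Xe^{[\omega]}\Td(X).
\end{equation}

A \emph{prequantum $G$-space} is a prequantum manifold on which $G$ acts by automorphisms. It has a moment map $\Phi$, normalized so that its value at a fixed point of a torus is the weight of that torus on the fiber of $L$. If $G$ is a torus $T$ and $\lambda$ a weight, the \emph{reduced space} is $X_\lambda=\Phi\inv(\lambda)/T$, with the quotient of $L\otimes\CC_{-\lambda}$. We need it in only two cases:

$\bullet$ the level is \emph{free}: $T$ acts freely on $\Phi\inv(\lambda)$, which may be empty;

$\bullet$ the level is \emph{extremal}: $T=\TT$, and $\lambda$ is the maximum or minimum of $\Phi$.

\noindent In both cases $X_\lambda$ is a prequantum manifold or is empty. In the second, it is simply a component of the fixed point set. For a holomorphic action on a K\"ahler manifold, the reduced space at a free level is the K\"ahler quotient \cite{GS}.

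A $2$-form $\omega$ \emph{tames} an almost complex structure $J$ if $\omega(v,Jv)>0$ for all $v\ne0$. All our isomorphisms come from the following form of the Moser--Gray argument.

\begin{prop}
	\label{moser}
	A smooth path of prequantum structures on one complex line bundle $L\to X$ consists of isomorphic prequantum manifolds. In particular, two prequantum structures on $L$ whose forms tame the same $J$ are isomorphic.
\end{prop}

\begin{proof}
	After rescaling $L$ by positive functions we may assume the metric fixed. Let $\varpi_t$ be the connection forms on the unit circle bundle. As $\dot\varpi_t$ is pulled back from $X$, there is a unique $\varpi_t$-horizontal vector field $v_t$ with $i_{v_t}d\varpi_t=-\dot\varpi_t$. Its flow $\varphi_t$ commutes with the circle action and satisfies $\frac d{dt}\varphi_t^*\varpi_t=0$. For the last assertion, interpolate the two connections linearly.
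\end{proof}

\part{Unitary quantization}

\section{Quantizations that commute with reduction}

\begin{defi}
	\label{quantization}
	A \emph{unitary quantization} is a rule which, for every $G$, attaches to each isomorphism class of prequantum $G$-spaces $X$ an isomorphism class $Q(X)$ of unitary $G$-modules, subject to the following.
	\begin{itemize}
		\item[(B)] If $X$ is an integral coadjoint orbit, then $Q(X)$ is its Borel--Weil module.
		\item[(S)] $Q$ commutes with restriction along injective homomorphisms $H\to G$.
		\item[(R)] If $G$ is a torus and the level $\lambda$ is free or extremal, then the multiplicity of $\lambda$ in $Q(X)$ is $\dim Q(X_\lambda)$, understood as $0$ if $X_\lambda$ is empty.
	\end{itemize}
\end{defi}

These are row (a), row (h), and a special case of row (l) in the tables of \cite[\S\S5.2--5.3]{BWZ}. Nothing is asked about induction, noncompact spaces, or reduced spaces that are not manifolds. So any correspondence obeying those tables yields a unitary quantization in our sense.

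Let $q(X)$ be the dimension attached to a prequantum manifold $X$ when $G$ is trivial. By (S), we have $\dim Q(X)=q(X)$ for \emph{every} action on $X$. Hence (R) gives, at each free or extremal level of each torus action,
\begin{equation}
	\label{inequality}
	q(X_\lambda)\leq q(X).
\end{equation}
We shall contradict this inequality.

\section{Positive bundles and their projectivizations}

Let $(X,J)$ be a closed connected almost complex manifold, and $E\to X$ a Hermitian vector bundle with unitary connection $\nabla$ and curvature $R=\frac i{2\pi}\nabla^2$. Following Griffiths, call $\nabla$ \emph{positive} if
\begin{equation}
	\label{positive}
	\langle R(v,Jv)\xi,\xi\rangle>0
	\qquad\text{for all nonzero }v\in T_xX,\ \xi\in E_x.
\end{equation}
The connection determines an operator $\dbar=\nabla^{0,1}$; we never assume $\dbar^2=0$. Conversely, a $\dbar$-operator and a metric determine a unique unitary connection. We call $(E,\dbar)$ \emph{positive} if this connection is positive for some metric. Maps in exact sequences are always required to commute with $\dbar$.

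Let $\PP(E)$ be the bundle of hyperplanes in $E$. Its tautological quotient line bundle $\OO(1)$ inherits a metric and a connection. Split the tangent space at the hyperplane $\xi^\perp$, $|\xi|=1$, into horizontal and vertical parts. Then the curvature form of $\OO(1)$ is the familiar coupling form (cf.~\cite{Wei80})
\begin{equation}
	\label{coupling}
	\omega_E=\langle R\,\xi,\xi\rangle\oplus\omega_{\mathrm{FS}},
\end{equation}
where $\omega_{\mathrm{FS}}$ is the Fubini--Study form of the fiber. Let $J_E$ be the sum of the horizontal lift of $J$ and the complex structure of the fiber. Adding a $(1,0)$-form to $\nabla$ changes the horizontal lift by a complex linear map into the vertical space. So $J_E$ depends only on $\dbar$.

\begin{lemm}
	\label{basic}
	\textup{a)} A positive connection makes $\PP(E)$ a prequantum manifold. Its isomorphism class depends only on $(E,\dbar)$, and is constant along paths of positive connections.

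	\textup{b)} Direct sums and quotients of positive bundles are positive.

	\textup{c)} If $E'$ and $E''$ are positive, then $\TT$ acts on $\PP(E'\oplus E'')$ with moment image $[0,1]$. The levels $0$ and $1$ are $\PP(E')$ and $\PP(E'')$.
\end{lemm}

\begin{proof}
	a) By \eqref{coupling}, positivity says that $\omega_E$ tames $J_E$. Now apply \eqref{moser}.

	b) Sums are clear. If $E'\subset E$ is preserved by $\dbar$, then its second fundamental form $\alpha$ has type $(1,0)$. The curvature of $E/E'\cong E'^\perp$ is the compression of $R$ plus $\frac i{2\pi}\alpha\wedge\alpha^*$, and $i(\alpha\wedge\alpha^*)(v,Jv)=2\alpha(v)\alpha(v)^*\geq0$.

	c) Let $\TT$ act trivially on $E'$ and by scalars on $E''$. The moment map at $(\xi'+\xi'')^\perp$ is $|\xi''|^2$.
\end{proof}

The next proposition is the source of all our circle actions. The mechanism is well known for Hirzebruch surfaces, where one symplectic form supports several inequivalent torus actions; see \cite{Kar}.

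\begin{prop}
	\label{degeneration}
	If $0\to E'\to E\to E''\to0$ is an exact sequence of positive bundles, then $\PP(E)\cong\PP(E'\oplus E'')$ as prequantum manifolds.
\end{prop}

\begin{proof}
	Split the sequence smoothly. Then the operator of $E$ is the case $t=1$ of
	\[
		\dbar_t=\begin{pmatrix}\dbar_{E'}&t\beta\\0&\dbar_{E''}\end{pmatrix}
	\]
	for some $(0,1)$-form $\beta$. Give $E'\oplus E''$ the sum of positive metrics on $E'$ and $E''$. The resulting connection for $\dbar_t$ is positive at $t=0$, hence for $t$ in some interval $[0,\varepsilon]$. So $\dbar_0$ and $\dbar_\varepsilon$ give isomorphic prequantum manifolds, by (\ref{basic}a). On the other hand, $\operatorname{diag}(\varepsilon,1)$ conjugates $\dbar_1$ into $\dbar_\varepsilon$. So $\dbar_1$ and $\dbar_\varepsilon$ also give isomorphic prequantum manifolds, by (\ref{basic}a) again.
\end{proof}

\section{When the level is extremal}

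\begin{theo}
	\label{extremal}
	For all $n,d\geq1$, the coadjoint orbit $X=\PP^n(d+1)\times\PP^n(1)$ admits a circle action whose moment map has maximum $1$, with
	\[
		X_1\cong\PP^n(2d+1).
	\]
	Consequently no unitary quantization exists, even if \textup{(R)} is required only at extremal levels.
\end{theo}

\begin{proof}
	The monomials $x_0^d,\dots,x_n^d$ have no common zero on $\PP^n$. So they define an exact sequence of holomorphic bundles
	\begin{equation}
		\label{syzygy}
		0\to E\to\OO(d+1)^{\oplus(n+1)}\to\OO(2d+1)\to0.
	\end{equation}
	Their Koszul complex is exact, so $E$ is a quotient of a sum of copies of $\OO(1)$. Hence $E$ is positive by (\ref{basic}b), and \eqref{degeneration} gives
	\[
		X=\PP\bigl(\OO(d+1)^{\oplus(n+1)}\bigr)\cong\PP\bigl(E\oplus\OO(2d+1)\bigr).
	\]
	The action (\ref{basic}c) on the right-hand side is the required one.

	Now take $n=2$ and $d=7$. Applied to $\mathrm U_3\times\mathrm U_3$ and to $\mathrm U_3$, (B) gives
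	\[
		q(X)=\tbinom{10}2\cdot3=135,\qquad q(X_1)=\tbinom{17}2=136.
	\]
	This contradicts \eqref{inequality}.
\end{proof}

\begin{rems}
	a) For $n=2$ and $d=7$ we have $E\cong\OO(1)^{\oplus3}/\OO(-6)$. So the other extremal level is the threefold
	\[
		\PP(E)=\{x_0^7y_0+x_1^7y_1+x_2^7y_2=0\}\subset\PP^2(1)\times\PP^2(1),
	\]
	and the axioms demand for it a Hilbert space of dimension $-1$. This is indeed its Riemann--Roch number, as $h^0(E)=9$ and $h^1(E)=10$.

	b) There is no conflict with \cite{GS}. The circle preserves a second complex structure on $X$, for which $L$ has $145$ independent holomorphic sections instead of $135$. The theorem says that no construction of Hilbert spaces obeying the axioms can avoid this kind of dependence on auxiliary data.

	c) The failure can be made arbitrarily large: $q(X_1)/q(X)\to2^n/(n+1)$ as $d\to\infty$.
\end{rems}

\section{When the level is free}

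One might hope to save \eqref{QR} by imposing it only in the Marsden--Weinstein setting. That also fails.

\begin{theo}
	\label{free}
	No unitary quantization exists, even if \textup{(R)} is required only at free levels.
\end{theo}

Assume that $Q$ satisfies (B), (S), and (R) at free levels. We work over $\PP^1\times\PP^1$, and begin with the values that these axioms impose on some toric manifolds.

\begin{lemm}
	\label{toric}
	If $V=\bigoplus_{i=1}^r\OO(a_i,b_i)$ with all $a_i,b_i\geq1$, and if $l\geq1$, then $q(\PP(V)(l))=h^0(\operatorname{Sym}^lV)$.
\end{lemm}

\begin{proof}
	Choose $k>l\max_i\{a_i,b_i\}$, and consider the coadjoint orbit $\PP^{r-1}(l)\times\PP^2(k)\times\PP^2(k)$ of $\mathrm U_r\times\mathrm U_3\times\mathrm U_3$. Its module is
	\begin{equation}
		\label{module}
		\operatorname{Sym}^l\CC^r\otimes\operatorname{Sym}^k\CC^3\otimes\operatorname{Sym}^k\CC^3.
	\end{equation}
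	Let $T=\TT^2$ act on the $i$th basis vector of $\CC^r$ with weight $-(a_i,b_i)$, and let each factor of $T$ act on one copy of $\CC^3$ with weights $(1,1,0)$. On the zero level, the moment map of each $\PP^2(k)$ lies strictly between $0$ and $k$, where its circle acts freely. So this level is free. The K\"ahler quotient is
	\[
		\bigl(\PP^{r-1}\times(\CC^2\smallsetminus0)^2\bigr)\big/(\CC^\times)^2=\PP(V),
	\]
	with line bundle $\OO(l)$. By \eqref{moser} it is isomorphic to $\PP(V)(l)$.

	Hence $q(\PP(V)(l))$ is the dimension of the $T$-invariants in \eqref{module}. The monomial of exponent $m\in\NN^r$, $|m|=l$, contributes $(m\cdot a+1)(m\cdot b+1)$ invariants. The sum of these numbers is $h^0(\operatorname{Sym}^lV)$.
\end{proof}

\begin{proof}[Proof of \eqref{free}]
	Fix $c\geq1$. On each $\PP^1$ there is an exact sequence $0\to\OO(-c)\to\OO^{\oplus2}\to\OO(c)\to0$. The tensor product of the two gives an inclusion $\OO(-c,-c)\subset\OO^{\oplus4}$, whose quotient $Z$ fits into exact sequences
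	\begin{gather}
		\label{first}
		0\to Z\to\OO(c,0)^{\oplus2}\oplus\OO(0,c)^{\oplus2}\to\OO(c,c)\to0,\\
		\label{second}
		0\to\OO(c,-c)\oplus\OO(-c,c)\to Z\to\OO(c,c)\to0.
	\end{gather}
	Put $S=(Z\oplus\OO)\otimes\OO(1,1)$ and $M=\OO(c+1,c+1)$. The bundle $S$ is a quotient of $\OO(1,1)^{\oplus5}$, so $S$ and $S\otimes M$ are positive. Define also
	\begin{align*}
		V&=\OO(c+1,1)^{\oplus2}\oplus\OO(1,c+1)^{\oplus2}\oplus\OO(1,1),\\
		V'&=\OO(2c+2,2)\oplus\OO(2,2c+2)\oplus\OO(c+2,c+2)\oplus\OO(2c+2,2c+2).
	\end{align*}
	After adding $\OO$ to their first two terms and twisting, \eqref{first} and \eqref{second} become exact sequences of positive bundles, with middle terms $V$ and $S\otimes M$ respectively. So \eqref{degeneration} gives
	\[
		\PP(V)\cong\PP(S\oplus M),\qquad\PP(S\otimes M)\cong\PP(V').
	\]

	Let $X=\PP(S\oplus M)(2)$, with the circle action (\ref{basic}c). Its moment image is $[0,2]$, and the level $1$ is free. The K\"ahler quotient there is $\PP(S)$ with line bundle $\OO(1)\otimes M$. So $X_1\cong\PP(S\otimes M)$ by \eqref{moser}. Now \eqref{toric} computes both sides of \eqref{inequality}:
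	\begin{align*}
		q(X)&=h^0(\operatorname{Sym}^2V)=18(2c+3)+4(c+3)^2+12(c+3)+9,\\
		q(X_1)&=h^0(V')=6(2c+3)+(c+3)^2+(2c+3)^2.
	\end{align*}
	Thus $q(X_1)-q(X)=c^2-42c-99$. For $c=45$ we get $q(X)=11475$ and $q(X_1)=11511$, a contradiction.
\end{proof}

\part{Virtual quantization}

Define a \emph{virtual quantization} as in \eqref{quantization}, but with $Q(X)$ in the representation ring of $G$, and with the product rule, row (c) of \cite[\S5.2]{BWZ}, added:
\begin{itemize}
	\item[(P)] $Q(X\times Y)=Q(X)\otimes Q(Y)$ for a $G$-space $X$ and an $H$-space $Y$.
\end{itemize}
The Riemann--Roch character is an example. Indeed (B), (S) and (P) are classical. Property (R) is due to Meinrenken and Vergne at regular levels \cite{Mei96,Ver96}, and to Meinrenken and Sjamaar at all levels \cite[\S2]{MS}.

That literature starts from the index and deduces \eqref{QR}. Landsman \cite[\S1]{Lan} pointed out the need for a direct reason to define quantization as an index, and this Part supplies one by going in the opposite direction. We borrow from the two classical proofs of the Riemann--Roch formula: excision in $K$-theory from Atiyah and Singer \cite{AS}, and evaluation on products of projective spaces from Hirzebruch \cite{Hir}. The difference is that our axioms mention neither operators nor coefficient bundles. We must produce a functional on $K$-theory from circle actions, and then show that it governs small symplectic forms as well as large ones.

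From now on $Q$ is a virtual quantization, and $q(X)\in\ZZ$ is its virtual dimension.

\section{The Todd class of a quantization}

If every integer level of a circle action on $X$ is free or extremal, then (S) and (R) give
\begin{equation}
	\label{sum}
	q(X)=\sum_{\lambda\in\ZZ}q(X_\lambda).
\end{equation}
For a positive bundle $E$ write $q[E]=q(\PP(E))$, and put $q[0]=0$. By \eqref{degeneration}, (\ref{basic}c) and \eqref{sum}, every exact sequence $0\to E'\to E\to E''\to0$ of positive bundles satisfies
\begin{equation}
	\label{additive}
	q[E]=q[E']+q[E''].
\end{equation}

\begin{theo}
	\label{todd}
	Every prequantum manifold $X$ has a unique class $\tau_X\in H^{\mathrm{even}}(X,\QQ)$ such that
	\begin{equation}
		\label{formula}
		q(\PP(E))=\int_X\ch(E)\,\tau_X
	\end{equation}
	whenever $E$ is positive for an almost complex structure compatible with $\omega$. In particular
	\begin{equation}
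		\label{polynomial}
		q(X(k))=\int_Xe^{k[\omega]}\,\tau_X\qquad\text{for all }k\geq1.
	\end{equation}
	Two prequantum structures on $X$ whose forms tame a common almost complex structure have the same $\tau_X$.
\end{theo}

\begin{proof}
	Let $\dim X=2n$.

	\emph{Step 1: construction of $\tau_X$.} Let $E$ be any complex vector bundle on $X$, with any metric and connection. For large $k$, the connection on $E\otimes L^k$ is positive. The same holds uniformly along a compact path of choices. So by (\ref{basic}a), the germ at $+\infty$ of
	\[
		f_E(k)=q[E\otimes L^k]
	\]
	depends only on the isomorphism class of $E$. By \eqref{additive}, $E\mapsto f_E$ extends to a homomorphism from $K(X)$ to the group of germs. It turns multiplication by $L$ into the shift $k\mapsto k+1$.

	A product of $n+1$ elements of rank zero vanishes in $K(X)$, so $(L-1)^{n+1}=0$. Hence the $(n+1)$st difference of $f_E$ vanishes, and $f_E$ agrees for large $k$ with a polynomial $P_E$ of degree at most $n$. The map $E\mapsto P_E(0)$ is a homomorphism $K(X)\to\QQ$. The Chern character and Poincar\'e duality write it as $\int_X\ch(E)\,\tau_X$ for a unique $\tau_X$. As $P_{E\otimes L}(k)=P_E(k+1)$, we obtain
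	\begin{equation}
		\label{large}
		P_E(k)=\int_X\ch(E)\,e^{k[\omega]}\,\tau_X.
	\end{equation}
	Any class satisfying \eqref{formula} also satisfies \eqref{large}, first for large $k$ and then for $k=0$. This proves uniqueness.

	\emph{Step 2: change of prequantum structure.} Suppose that the forms of $L$ and $L'$ tame the same $J$. Then $g(k,k')=q[E\otimes L^k\otimes L'^{k'}]$ is defined for all $(k,k')\in\NN^2$ with $k+k'$ large. We have $(L-1)^a(L'-1)^b=0$ when $a+b=n+1$. So, as in Step 1, all forward differences of $g$ of order $n+1$ vanish on some region $k+k'\geq k_0$. By Newton's formula, $g$ is a polynomial on each quadrant $p+\NN^2$ in this region. Any two such quadrants meet in a third, so it is the same polynomial throughout. Its restrictions to the two axes are the polynomials $P_E$ for $L$ and for $L'$. These therefore agree at $0$, which proves the last assertion.

	It remains to show that $q[E]=P_E(0)$ when $E$ itself is positive for a compatible $J$. We shall resolve $E$ by bundles $E\otimes L^k$ with $k$ large.

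	\emph{Step 3: a nowhere vanishing holomorphic section.} Measure lengths with the metric $m\,\omega(\cdot,J\cdot)$, where $m$ is a large integer. We use Donaldson's peak sections \cite[Prop.~11]{Don}: there are constants $C,c>0$ such that for all large $m$ and all $p\in X$, some section $\sigma_p$ of $L^m$ satisfies $|\sigma_p|\geq c$ on the unit ball about $p$, and
	\[
		|\sigma_p|+|\nabla\sigma_p|+m^{1/2}\bigl(|\dbar\sigma_p|+|\nabla\dbar\sigma_p|\bigr)\leq Ce^{-c\operatorname{dist}(p,\cdot)^2}.
	\]
	Let $p_1,\dots,p_N$ be a maximal $1$-separated subset of $X$; then $N>n$ for large $m$. A ball of radius $\rho$ contains $O((1+\rho)^{2n})$ of these points, uniformly in $m$. So the section $s=(\sigma_{p_1},\dots,\sigma_{p_N})$ of $W=\CC^N\otimes L^m$ satisfies
	\[
		|s|\geq c,\qquad|s|+|\nabla s|=O(1),\qquad|\dbar s|+|\nabla\dbar s|=O(m^{-1/2}).
	\]
	Define an $\operatorname{End}(W)$-valued $(0,1)$-form, and a path of unitary connections on $W$, by
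	\[
		b=-|s|^{-2}\,\dbar s\otimes s^*,\qquad\nabla_t=\nabla+t(b-b^*)\quad(0\leq t\leq1).
	\]
	Then $\nabla_1^{0,1}s=\dbar s+bs=0$. Moreover $b$ and $\nabla b$ are $O(m^{-1/2})$ in operator norm, with constants independent of $N$. So the curvature of $\nabla_t$ is $m\omega\cdot\mathrm{id}+O(m^{-1/2})$. As $m\omega(v,Jv)=|v|^2$, all the $\nabla_t$ are positive once $m$ is large. Fix such an $m$, large enough that also $f_E(k)=P_E(k)$ for all $k\geq m$.

	\emph{Step 4: the Koszul complex.} Put $K_j=E\otimes\Lambda^jW$ for $0\leq j\leq N$. The curvature operator of $\Lambda^jW$ on $(v,Jv)$ has as eigenvalues the sums of $j$ eigenvalues of that of $W$. So every $\nabla_t$ induces a positive connection on $K_j$. At $t=0$, $K_j$ is a sum of $\binom Nj$ copies of $E\otimes L^{jm}$. Hence by (\ref{basic}a) and \eqref{additive}, at $t=1$ we still have
	\begin{equation}
		\label{terms}
		q[K_j]=\tbinom Nj\,q[E\otimes L^{jm}].
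	\end{equation}
	At $t=1$ the maps $s\wedge:K_j\to K_{j+1}$ commute with $\dbar$. They form an exact complex because $s$ vanishes nowhere. Let $Z_j\subset K_j$ be the kernels, so that $Z_0=Z_{N+1}=0$ and
	\[
		0\to Z_j\to K_j\to Z_{j+1}\to0
	\]
	is exact. Each $Z_{j+1}$ is a quotient of $K_j$, hence positive. So $q[K_j]=q[Z_j]+q[Z_{j+1}]$ by \eqref{additive}, and the alternating sum of the $q[K_j]$ vanishes. By \eqref{terms} this reads
	\[
		q[E]+\sum_{j=1}^N(-1)^j\tbinom NjP_E(jm)=0.
	\]
	Since $\deg P_E<N$, the same equation holds with $P_E(0)$ in place of $q[E]$. This proves \eqref{formula}, and \eqref{polynomial} is the case $E=L^k$.
\end{proof}

\section{When the quantization is local}

Suppose that hypersurfaces cut two prequantum manifolds into two pieces each, $X=A\cup B$ and $X'=A'\cup B'$. Suppose also given an isomorphism between neighborhoods of these hypersurfaces, taking the side of $A$ to the side of $A'$. Exchanging pieces then produces $A\cup B'$ and $A'\cup B$.

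\begin{defi}
	We call $Q$ \emph{local} if, whenever these are again connected,
	\begin{equation}
		\label{excision}
		q(A\cup B)+q(A'\cup B')=q(A\cup B')+q(A'\cup B).
	\end{equation}
\end{defi}

The Riemann--Roch character is local, because the Chern--Weil integrands for $\RR(X)$ and $\RR(X')$ can be chosen to agree near the hypersurfaces.

\begin{theo}
	\label{local}
	If $Q$ is local, then $q(X)=\RR(X)$ for every prequantum manifold $X$.
\end{theo}

The plan is to show that $\tau_X$ behaves like a stable characteristic class.

\begin{lemm}
	\label{restriction}
	Assume $Q$ local. Let $Y$ be a closed connected symplectic submanifold of a prequantum manifold $M$, prequantized by restriction. If its symplectic normal bundle is trivial, then $\tau_M|_Y=\tau_Y$.
\end{lemm}

\begin{proof}
	First take $M=Y\times\PP^1(1)$, and let $h$ be the hyperplane class of $\PP^1$. If $F$ is positive on $Y$ and $l\geq1$, then $F\boxtimes\OO(l)$ is positive, with projectivization $\PP(F)\times\PP^1(l)$. Rotation of the second factor has $l+1$ nonempty integer levels. All are free or extremal, with reduced space $\PP(F)$. So \eqref{sum} and \eqref{formula} give
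	\[
		\int_M\ch(F)\,e^{lh}\,\tau_M=(l+1)\int_Y\ch(F)\,\tau_Y.
	\]
	Subtract the case $l=1$ from the case $l=2$. We get $\int_Y\ch(F)\,\tau_M|_Y=\int_Y\ch(F)\,\tau_Y$, so $\tau_M|_Y=\tau_Y$ by the uniqueness in \eqref{todd}. By iteration, the lemma holds for $M'=Y\times\PP^1(1)^r$.

	Now let $M$ be general, and let $2r>0$ be the codimension of $Y$. By the symplectic neighborhood theorem, $Y$ has symplectomorphic tubular neighborhoods in $M$ and in $M'$. There the two line bundles differ by a flat bundle which is trivial on $Y$, hence trivial. So the neighborhoods are isomorphic as prequantum spaces. Choose in them a smaller closed neighborhood $Y\times D$, where $D$ is a $2r$-ball.

	Given $F\in K(Y)$, take its product with the Bott generator of $K(D,\partial D)$. Write this relative class as $[E]-[\CC^\rho]$, where $E$ is a bundle on $Y\times D$, trivialized near the boundary. Give $E$ a metric and connection that are trivial there, and extend $E$ trivially to $M$ and to $M'$. For large $k$, cut $\PP(E\otimes L_M^k)$ and $\PP(\CC^\rho\otimes L_{M'}^k)$ along their parts over $Y\times\partial D$. Exchanging pieces produces $\PP(E\otimes L_{M'}^k)$ and $\PP(\CC^\rho\otimes L_M^k)$. So \eqref{excision} and \eqref{formula} give
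	\[
		\int_M(\ch E-\rho)\,e^{k[\omega_M]}\,\tau_M=\int_{M'}(\ch E-\rho)\,e^{k[\omega_{M'}]}\,\tau_{M'}.
	\]
	Both sides are polynomials in $k$, so we may set $k=0$. As $\ch E-\rho$ is the product of $\ch F$ with the Thom class of $Y$, we get $\int_Y\ch(F)\,\tau_M|_Y=\int_Y\ch(F)\,\tau_{M'}|_Y$. This holds for all $F$, so $\tau_M|_Y=\tau_{M'}|_Y=\tau_Y$.
\end{proof}

\begin{lemm}
	\label{universal}
	Assume $Q$ local, and let $Y_0,\dots,Y_s$ be prequantum manifolds of dimension $2n$, with forms $\omega_i$. There is one rational polynomial $P$ such that, for all $i$,
	\[
		\tau_{Y_i}=P\bigl([\omega_i],c_1(TY_i),\dots,c_n(TY_i)\bigr).
	\]
\end{lemm}

\begin{proof}
	By Tischler's theorem \cite{Tis}, for $N$ large there are embeddings $\iota_i:Y_i\to\PP^N$ with $\iota_i^*\omega_{\mathrm{FS}}=\omega_i$. Choose compatible almost complex structures $J_i$. Choose also maps $g_i$ from $Y_i$ to one Grassmannian $\Gr$ of $n$-planes, which pull its tautological bundle $\gamma$ back to $TY_i$.

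	Prequantize $B=\PP^N\times\Gr$ by a line bundle $L_B$ with form $k\omega_{\mathrm{FS}}+\omega_{\Gr}$. For $k$ large, the pull-back $k\omega_i+g_i^*\omega_{\Gr}$ tames $J_i$. So $(\iota_i,g_i)$ embeds $Y_i$ as a symplectic submanifold of $B$.

	Pick a bundle $\nu$ on $B$ with $TB\oplus\nu\cong\gamma\oplus\CC^r$ and $r\geq n$. For $k'$ large, put
	\[
		M=\PP\bigl((\nu^*\oplus\CC)\otimes L_B^{k'}\bigr).
	\]
	This contains $\PP(L_B^{k'})=B(k')$ with normal bundle $\nu$, so $TM|_B\cong\gamma\oplus\CC^r$. Hence $TM|_{Y_i}\cong TY_i\oplus\CC^r$, and the normal bundle of $Y_i$ in $M$ is stably trivial. Its complex rank is $r\geq n$, so it is trivial.

	The form that $M$ induces on $Y_i$ tames $J_i$. So \eqref{restriction} and the last assertion of \eqref{todd} give $\tau_{Y_i}=\tau_M|_{Y_i}$. Finally, $H^*(B,\QQ)$ is generated by $[\omega_{\mathrm{FS}}]$ and the Chern classes of $\gamma$. Take for $P$ a polynomial that expresses $\tau_M|_B$ in these generators.
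\end{proof}

\begin{proof}[Proof of \eqref{local}]
	Call $\PP^{n_1}(k_1)\times\dots\times\PP^{n_t}(k_t)$, with all $k_i\geq1$, a \emph{model}. Models are coadjoint orbits, so $q=\RR$ on them by (B).

	Let $\mathcal P$ be the finite-dimensional space of rational polynomials $p=\sum_jx^jp_j(c_1,\dots,c_n)$ of weighted degree $n$, where $x$ has weight $1$ and $c_i$ weight $i$. For a prequantum $2n$-manifold $Y$, put $p[Y]=\int_Yp([\omega],c(TY))$.

	We claim that $p=0$ if $p[Y]=0$ for all models $Y$ of dimension $2n$. Indeed $p[Y]$ is a polynomial in the $k_i$, so it then vanishes for $k_1=1$ and $k_2=\dots=k_t=0$ as well. Suppose $p\neq0$, and let $j$ be the least index with $p_j\ne0$. Take $n_1=j$, and let $Z$ be the product of the remaining factors. The terms of $p$ with higher powers of $x$ contribute nothing, and we find $\int_Zp_j(c(TZ))=0$. This holds for every product $Z$ of projective spaces of complex dimension $n-j$. By the linear independence of Chern numbers on such products \cite[Thm 16.7]{MiSt}, $p_j=0$. This contradiction proves the claim.

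	Since $\mathcal P$ is finite-dimensional, finitely many models $Y_1,\dots,Y_s$ suffice to detect its nonzero elements. Apply \eqref{universal} to these and to $Y_0=X$. Let $p\in\mathcal P$ be the part of degree $n$ in $e^x(P-\Td)$. By \eqref{polynomial},
	\[
		q(Y_i)-\RR(Y_i)=p[Y_i]\qquad(0\leq i\leq s).
	\]
	The left-hand side vanishes for $i\geq1$. So $p=0$, and it vanishes for $i=0$ too.
\end{proof}

\section{Application: Uniqueness of the Riemann--Roch character}

\begin{theo}
	\label{unique}
	For a virtual quantization $Q$, the following are equivalent.
	\begin{itemize}
		\item[a)] $Q$ is local.
		\item[b)] For every prequantum manifold $X$, we have $q(X(k))=\RR(X(k))$ for infinitely many $k\geq1$.
		\item[c)] For every $G$ and every prequantum $G$-space $X$, $Q(X)$ is the Riemann--Roch character of $X$.
	\end{itemize}
\end{theo}

\begin{proof}
	We saw that c) implies a), and a) implies b) by \eqref{local}. Assume b). Both sides there are polynomials in $k\geq1$, by \eqref{polynomial}. So they agree at $k=1$, i.e.~$q=\RR$ on all prequantum manifolds.

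	The circle subgroups of $G$ have dense union. So by (S) it suffices to prove c) for $G=\TT$. Let $m_j$ and $m'_j$ be the multiplicities of the weight $j$ in $Q(X)$ and in the Riemann--Roch character. Choose $N$ at least as large as the number of $j$ for which one of them is nonzero.

	Let $\TT$ act on $Y=\PP^{N+1}(k)$ with weights $(1,\dots,1,0)$. It acts freely where $0<\Phi_Y<k$. By (B) and (S), an integer $i$ in that range has multiplicity $\binom{N+i}N$ in $Q(Y)$. Take $\lambda$ large and then $k$ larger. Then $\lambda$ is a free level for the diagonal action on $X\times Y$, and (P), (S), (R) give
	\[
		\sum_jm_j\tbinom{N+\lambda-j}N=q\bigl((X\times Y)_\lambda\bigr).
	\]
	The same holds with $m'_j$ and $\RR$ in place of $m_j$ and $q$. Since $q=\RR$, we get
	\[
		\sum_j(m_j-m'_j)\tbinom{N+\lambda-j}N=0
	\]
	for all large $\lambda$. Any $N+1$ distinct translates of a polynomial of degree $N$ are linearly independent. So $m_j=m'_j$ for all $j$.
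\end{proof}

\begin{rems}
	\label{last}
	a) Some hypothesis like (\ref{unique}a) or (\ref{unique}b) is needed. Let $Q(X)$ be the Riemann--Roch character if $X$ is simply connected, and $0$ otherwise. Coadjoint orbits are simply connected, and every nonempty reduced space of a compact Hamiltonian space $X$ has the same fundamental group as $X$ \cite{Li}. So this is a second virtual quantization.

	b) Part I rules out any correspondence on a class of spaces that includes the compact ones, whatever it does with induced spaces such as $T^*G$. The uniqueness theorem, on the other hand, makes no claim about noncompact spaces.

	c) Following \cite{BWZ}, we have attached the module of highest weight $\lambda$ to the orbit of $\lambda$. With the half-form correction one uses instead the orbit of $\lambda+\rho$, and the index again commutes with reduction \cite{PV}. That correction changes the positivity condition \eqref{positive}, and our examples do not carry over. Whether a unitary quantization exists under that convention is a question we leave open.
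\end{rems}

\end{document}
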